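\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newenvironment{Proof}{\noindent\textbf{Proof:\,\,}}{\hfill$\square$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Ad}{\mathrm{Ad}}
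\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sz}[1]{\langle #1\rangle}

\allowdisplaybreaks
\begin{document}
\title{Additive holonomy, equivariant logarithms and the analytic integration of Leibniz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Loday's integration problem for Leibniz algebras in the holomorphic and real analytic categories: every finite dimensional Leibniz algebra is tangent to an analytic Lie rack which is an abelian extension of the simply connected group of its Lie quotient. Such a rack was known to exist in general only over $\R$, and only in the smooth category. The main step is the construction of a global, analytic, conjugation equivariant substitute for the logarithm on any simply connected Lie group, as a linear combination of additive holonomies. The same formula gives such a map, polynomial this time, on every linear algebraic group in characteristic zero. We also determine the connected complex Lie groups on which a holomorphic one exists.
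\end{abstract}
\tableofcontents

\section{Introduction}
A (left) Leibniz algebra is a vector space $\h$ with a bilinear bracket, not necessarily antisymmetric, such that:
\begin{align*}
[a,[b,c]]&=[[a,b],c]+[b,[a,c]],\quad \textrm{for all } a,b,c\in\h &&\textrm{(Leibniz identity)}.
\end{align*}
The squares $[a,a]$ span an ideal $\q$ with $[\q,\h]=0$. The quotient $\g=\h/\q$ is a Lie algebra acting on $\h$, and the projection $p\colon\h\to\g$ satisfies:
\begin{align*}
p(X\cdot a)&=[X,p(a)], & [a,b]&=p(a)\cdot b.
\end{align*}
These have the form of the two Peiffer relations. However $p\colon \h\to\g$ is a differential crossed module only if the bracket of $\h$ is antisymmetric, and otherwise there is no group structure to which that bracket could integrate.

Loday \cite{Lod} asked for objects, which he named coquecigrues, related to Leibniz algebras as Lie groups are related to Lie algebras. Kinyon \cite{Kin} showed that the tangent space of a Lie rack at its base point is a Leibniz algebra, and that $\h$ itself is such a rack, with $a\triangleright b=e^{[a,-]}b$. For a Lie algebra this does not return the Lie group. One therefore asks, following Covez \cite{Cov}, for a rack $M$ which is an extension of the simply connected group $G$ of $\g$ by the module $\q$. In particular $M=G$ when $\h$ is a Lie algebra.

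Global solutions were found for split Leibniz algebras \cite{Kin} and for nilpotent ones \cite{LM}. For general $\h$, a local solution is due to Covez \cite{Cov} and a formal one to Mostovoy \cite{Mos}; see also \cite{Hay} for the local integration of embedding tensors. The strongest global result is that of Bordemann and Wagemann \cite{BW}. They construct $M$, for every real $\h$, as the pull-back of $p$ along a smooth map $s\colon G\to\g$ with:
\begin{equation}\label{ql}
s(1)=0,\qquad ds_1=\id_\g,\qquad s(gxg^{-1})=\Ad_g\,s(x).
\end{equation}
Their $s$ is the logarithm multiplied by an invariant cut-off function, so the method yields neither analytic racks nor complex ones. As far as we know, it has remained open whether a general complex Leibniz algebra has a holomorphic integration, and whether a general real one has an analytic integration. In this paper we answer both questions in the affirmative.

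Borrowing a term from \cite{KV}, we call a map satisfying \eqref{ql} a quasi-logarithm. If $G\subset\GL(V)$ is reductive, one is obtained by composing $x\mapsto x-1$ with an equivariant projection $\End(V)\to\g$; see \cite{BR,KM}. For an arbitrary connected linear algebraic group in characteristic zero, Lemire, Popov and Reichstein \cite[\S 10]{LPR} construct an equivariant dominant morphism $G\to\g$, but obtain one which is \'etale at the identity in the reductive case only. The projection method cannot be repaired: there is a solvable group of dimension three on which no quasi-logarithm is made of matrix coefficients (Remark \ref{nomc}).

Our approach has a parallel in the treatment of two-dimensional holonomy by Faria Martins \cite{FM}; see also \cite{AS}. There, a crossed module of groups is mapped to a crossed module of associative (``bare'') algebras. Subtracting the identity then turns the multiplicative holonomy, which solves a differential equation, into an additive holonomy, which is a plain integral. The simplest instance of this comparison is Duhamel's formula. Borrowing the above terminology, we use the linear structure of the bare algebra in two ways. The additive holonomy of an infinitesimal 2-path is a linear operator on the bare algebra, whose determinant $J$ controls the exponential maps of all Lie subalgebras at once. And wherever $J\neq0$, a logarithm of $x$ is a \emph{linear} combination of the additive holonomies $x^k-1$, with coefficients that can be estimated. This allows us to sum over all logarithms of $x$:
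\begin{equation}\label{formula}
s(x)=\sum_{X\in\g,\ e^X=x}J(X)^{n+1}\,X ,\qquad n=\dim V.
\end{equation}
The weight removes the poles of the logarithm, and the summation removes its monodromy. Sums over the fibres of the exponential map are familiar from the wrapping map of compact Lie groups \cite{DW}. That periodized powers of $\sin(t)/t$ are trigonometric polynomials is a classical fact from the theory of cardinal splines \cite{Sch}, and it is the model for the algebraicity of \eqref{formula}.

\subsection{Plan of the paper}
\subsubsection{Setting}
Throughout, $\K$ is $\R$ or $\C$, and ``analytic'' means real analytic or holomorphic, accordingly. All algebras and representations are finite dimensional, and simply connected groups are connected. A representation is called locally faithful if its differential is injective. By Ado's theorem, every simply connected Lie group has one.

Section \ref{prelim} recalls the passage from quasi-logarithms to racks. Section \ref{bare} contains the computations in the bare algebra $\End(V)$. In Section \ref{sum} we prove that \eqref{formula} defines a holomorphic map. Section \ref{apps} draws the consequences.

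\subsubsection{Main results}
\begin{itemize}
\item[]{\bf Analytic integration of Leibniz algebras (Theorem \ref{main}).} Every Leibniz algebra $\h$ over $\K$ is the tangent algebra of an analytic Lie rack which is a principal $\q$-bundle over $G$. All automorphisms of $\h$ act on this rack.

\item[]{\bf Quasi-logarithms of Lie groups (Theorem \ref{anql}).} A connected Lie group over $\K$ with a locally faithful representation has an analytic quasi-logarithm. On a simply connected group it can be taken to commute with all automorphisms.

\item[]{\bf Quasi-logarithms of algebraic groups (Theorem \ref{algql}).} Every linear algebraic group over a field of characteristic zero has a quasi-logarithm which is a morphism of varieties. Hence algebraic Leibniz data integrate to affine algebraic racks.

\item[]{\bf The converse (Theorem \ref{conv}).} A connected complex Lie group has a holomorphic quasi-logarithm only if it has a locally faithful representation.
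\end{itemize}
We do not claim that our racks are functorial with respect to arbitrary homomorphisms. That is a separate question, raised in \cite{BW} and again in \cite{LP}, and it is not addressed here.

\section{Algebraic preliminaries}\label{prelim}
\subsection{Augmented Leibniz algebras and augmented Lie racks}
The notions below are those of \cite{BW,Cov,Kin}.

\begin{Definition}[Augmented Leibniz algebra]
An augmented Leibniz algebra is a map $p\colon\h\to\g$ of $\g$-modules, where $\g$ is a Lie algebra with its adjoint action. The bracket $[a,b]=p(a)\cdot b$ makes $\h$ a Leibniz algebra.
\end{Definition}
Every Leibniz algebra arises in this way, with $p$ the projection onto its Lie quotient.

\begin{Definition}[Augmented Lie rack]
An analytic augmented Lie rack consists of an analytic action of a Lie group $G$ on an analytic manifold $M$, a fixed point $e\in M$, and an analytic map $\phi\colon M\to G$, such that:
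$$\phi(e)=1,\qquad \phi(g\cdot m)=g\,\phi(m)\,g^{-1}.$$
The rack operation is $m\triangleright m'=\phi(m)\cdot m'$.
\end{Definition}
The map $d\phi_e\colon T_eM\to\g$ is an augmented Leibniz algebra, said to be tangent to $M$. Its bracket is the one obtained by differentiating $\triangleright$ twice.

\begin{Definition}[Integration]\label{integ}
Let $p\colon\h\to\g$ be a surjective augmented Leibniz algebra, and put $\q=\ker p$. Let $G$ be a Lie group with Lie algebra $\g$, acting on $\h$ compatibly with $\g$ and with $p$. An analytic integration of $p$ over $G$ is an analytic augmented Lie rack $\phi\colon M\to G$ such that:
\begin{enumerate}
\item The augmented Leibniz algebra tangent to $M$ is $p\colon \h\to\g$.
\item The map $\phi$ is a principal bundle for the additive group $\q$, and $g\cdot(m+q)=g\cdot m+g\cdot q$, for all $g\in G$, $m\in M$ and $q\in\q$.
\end{enumerate}
Algebraic integrations over a linear algebraic group are defined in the same way.
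\end{Definition}
If $\q=0$, then $M$ is $G$ with its conjugation rack structure.

\subsection{Quasi-logarithms}
\subsubsection{From quasi-logarithms to Lie racks}
The following construction is due to Bordemann and Wagemann. We repeat the proof in order to record that it preserves regularity.

\begin{Proposition}[Bordemann--Wagemann]\label{pull}
In the situation of Definition \ref{integ}, let $s\colon G\to\g$ be an analytic quasi-logarithm. Then
$$M_s=\{(x,a)\in G\times\h : p(a)=s(x)\},\qquad \phi(x,a)=x,\qquad e=(1,0),$$
with the action $g\cdot(x,a)=(gxg^{-1},g\cdot a)$, is an analytic integration of $p$ over $G$. The same holds with ``algebraic'' in place of ``analytic''.
\end{Proposition}
\begin{Proof}
The action preserves $M_s$ because $p$ and $s$ are equivariant, and it fixes $e$. Let $\q$ act by translation on the second coordinate. For a linear section $\tau$ of $p$, the map $(x,q)\mapsto(x,\tau s(x)+q)$ is an isomorphism $G\times\q\to M_s$. So $M_s$ is a manifold, and the second condition of Definition \ref{integ} holds. Since $ds_1=\id$, we have $T_eM_s=\{(p(a),a):a\in\h\}$. This is isomorphic to $\h$ as a $G$-module, and $d\phi_e$ corresponds to $p$.
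\end{Proof}

\subsubsection{A solvable example}
From now on we put:
$$\sigma(z)=\frac{\sinh(z/2)}{z/2}.$$
This function is entire and even, $\sigma(0)=1$, and its zeros are the non-zero elements of $2\pi i\Z$.

Let $\alpha$ be an irrational real number and $A=\mathrm{diag}(1,\alpha)$. Let $G=\C^2\rtimes\C$, where $t\in\C$ acts by $e^{tA}$. Conjugation by $(u,0)$, on the group and on the Lie algebra, is given by:
$$(v,t)\mapsto\big(v+(1-e^{tA})u,\,t\big),\qquad (y,r)\mapsto(y-rAu,\,r).$$
Hence, for an entire function $\psi$ with $\psi(0)=0$ and $\psi'(0)=1$, the meromorphic map
$$(v,t)\mapsto\big(\psi(t)A(e^{tA}-1)^{-1}v,\ \psi(t)\big)$$
satisfies \eqref{ql}. The choice $\psi(t)=t$ gives the logarithm, which has poles. The choice $\psi(t)=t\,\sigma(t)\sigma(\alpha t)$ gives a holomorphic quasi-logarithm.

\begin{Remark}[Matrix coefficients do not suffice]\label{nomc}
Let $s$ be any holomorphic quasi-logarithm on this group, and let $\psi(t)$ be the last component of $s(0,t)$. If $e^{tA}$ fixes a vector $u\neq0$, then $(u,0)$ commutes with $(0,t)$, so $\psi(t)=0$. Thus $\psi$ vanishes on $2\pi i\Z$ and on $2\pi i\alpha^{-1}\Z$.

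Suppose that the components of $s$ were matrix coefficients of a holomorphic representation. Then $\psi$ would lie in the ring spanned by the functions $t^ke^{ct}$. The sequences $(j^k\theta^j)_{j\geq1}$, for $k\geq 0$ and $\theta\neq0$, are linearly independent. So an element of this ring which vanishes at all $2\pi ij$, $j\geq1$, is divisible by $e^t-1$ in the ring. The quotient $\psi/(e^t-1)$ vanishes at all $2\pi ij/\alpha$, $j\ge 1$, and is likewise divisible by $e^{\alpha t}-1$. Therefore $\psi'(0)=0$, a contradiction.
\end{Remark}

\section{Additive holonomy over a bare algebra}\label{bare}
Let $V$ be a Hermitian space of dimension $n\geq2$, and let $B=\End(V)$, with the operator norm. The letter $C$ denotes positive constants depending only on $n$, which may change from one occurrence to the next. For $x\in\GL(V)$ and $\mu\in\C^n$ we put:
$$N(x)=\max(\|x\|,\|x^{-1}\|)\geq1,\qquad \sz{\mu}=1+\max_i|\mu_i|.$$

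\subsection{From multiplicative to additive holonomy}
A smooth curve $r\mapsto X_r$ in $B$ gives a family of paths $t\mapsto e^{tX_r}$. Their end points can be compared multiplicatively, through $Q=e^{X_1}e^{-X_0}$, or additively, through $(Q-1)e^{X_0}$. The second quantity is a double integral:
\begin{equation}\label{duh}
(Q-1)\,e^{X_0}=\int_0^1\!\int_0^1 e^{tX_r}\,\frac{dX_r}{dr}\,e^{(1-t)X_r}\,dt\,dr .
\end{equation}
Up to orientation conventions, this is the relation of \cite{FM} between exact and bare holonomy, for the crossed module $\id\colon B\to B$. In this case it is also Duhamel's classical formula. It follows from the identity $e^{X'}-e^X=\int_0^1e^{tX'}(X'-X)e^{(1-t)X}dt$, obtained by differentiating $e^{tX'}e^{(1-t)X}$.

\begin{Definition}[The additive holonomy operator and its determinant]
For $X\in B$, define $\Psi_X\colon B\to B$ and $J(X)\in\C$ by:
$$\Psi_X(Y)=\int_{-1/2}^{1/2}e^{tX}Ye^{-tX}\,dt=\sigma(\ad X)(Y),\qquad J(X)=\det\Psi_X .$$
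\end{Definition}
By \eqref{duh}, the differential of the exponential of $B$ at $X$ is $Y\mapsto e^{X/2}\Psi_X(Y)e^{X/2}$. Let $\mu=(\mu_1,\dots,\mu_n)$ list the eigenvalues of $X$, with multiplicities. Then $\ad X$ has eigenvalues $\mu_i-\mu_j$, so:
\begin{equation}\label{Jw}
J(X)=w(\mu)^2,\qquad\textrm{where } w(\mu)=\prod_{i<j}\sigma(\mu_i-\mu_j).
\end{equation}

\begin{Lemma}\label{etale}
Let $G$ be a complex Lie group with a locally faithful representation $\rho$ on $V$, and identify $\g$ with its image in $B$. If $X\in\g$ and $J(X)\neq0$, then both $\exp\colon B\to\GL(V)$ and $\exp_G\colon\g\to G$ are locally biholomorphic at $X$.
\end{Lemma}
\begin{Proof}
The differential of the first map is invertible. Its restriction to $\g$ is the differential of $\rho\circ\exp_G$. So the differential of $\exp_G$ at $X$ is injective.
\end{Proof}

\subsection{From additive holonomies to logarithms}
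\begin{Lemma}[Interpolation]\label{interp}
Let $\mu\in\C^n$, with $w(\mu)\neq0$. There is a unique polynomial $P_\mu(u)=\sum_{k=0}^{n-1}c_k(\mu)u^k$ such that the entire function $P_\mu(e^z)-z$ is divisible by $\prod_i(z-\mu_i)$. The $c_k$ are symmetric holomorphic functions on $\{w\neq0\}$. If $N\geq1$ and $|\mathrm{Re}\,\mu_i|\leq\log N$ for all $i$, then:
\begin{equation}\label{ck}
|w(\mu)\,c_k(\mu)|\leq C N^C\sz{\mu}.
\end{equation}
\end{Lemma}
\begin{Proof}
An entire function $f$ is divisible by $\prod_i(z-\mu_i)$ if, and only if, its divided differences $f[\mu_1,\dots,\mu_l]$ vanish for $l=1,\dots,n$. Our condition is therefore the linear system:
$$\sum_{k=0}^{n-1}E_{lk}\,c_k=y_l,\qquad E_{lk}=(e^{kz})[\mu_1,\dots,\mu_l],\qquad y=(\mu_1,1,0,\dots,0).$$
By the Hermite--Genocchi formula (see \cite{dB}), $E_{lk}$ is the integral of $k^{l-1}\exp\big(k\sum_{i\leq l} t_i\mu_i\big)$ over the standard $(l-1)$-simplex. Hence $E_{lk}$ is entire in $\mu$, and $|E_{lk}|\leq CN^{n-1}$ in the stated region.

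If the $\mu_i$ are distinct, $E$ is the product of a triangular matrix, with diagonal entries $\prod_{i<l}(\mu_l-\mu_i)^{-1}$, and of the Vandermonde matrix of the $e^{\mu_i}$. So:
$$\det E=\prod_{i<j}\frac{e^{\mu_j}-e^{\mu_i}}{\mu_j-\mu_i}=w(\mu)\exp\Big(\frac{n-1}{2}\sum_i\mu_i\Big).$$
By continuity, the outer terms are equal for all $\mu$. Cramer's rule now gives existence, uniqueness, holomorphy and \eqref{ck}. Symmetry follows from uniqueness.
\end{Proof}

If $X\in B$ has eigenvalues $\mu$, and $J(X)\neq0$, we write $c_k(X)=c_k(\mu)$. The Cayley--Hamilton theorem gives $X=P_\mu(e^X)$. If one of the $\mu_i$ is zero, then $P_\mu(1)=0$. We thus have:
\begin{Corollary}\label{lin}
An element $X\in B$ with $J(X)\neq0$ is determined by $e^X$ and by its eigenvalues. If, in addition, $0$ is an eigenvalue of $X$, then:
$$X=\sum_{k=1}^{n-1}c_k(X)\,\big((e^X)^k-1\big).$$
\end{Corollary}

\subsection{Estimates on the set of logarithms}
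\begin{Lemma}\label{est}
Let $X\in B$ have eigenvalues $\mu$, one of which is $0$. Suppose that $J(X)\neq0$, and put $x=e^X$. Then:
\begin{align}
|w(\mu)|&\leq CN(x)^C\sz{\mu}^{-1},\label{est1}\\
|J(X)^{n+1}c_k(X)|&\leq CN(x)^C\,|w(\mu)|\,\sz{\mu}^{-(n+1)}.\label{est2}
\end{align}
If moreover $|\mu_j|\geq\pi$ for some $j$, then:
\begin{equation}\label{est3}
|w(\mu)|\leq CN(x)^C\,\|x-1\|.
\end{equation}
\end{Lemma}
\begin{Proof}
The $e^{\mu_i}$ are the eigenvalues of $x$, so $|\mathrm{Re}\,\mu_i|\leq\log N(x)$. For all $z$ we have $|\sigma(z)|\leq Ce^{|\mathrm{Re}\,z|/2}/(1+|z|)$. Hence every factor of $w(\mu)$ is at most $CN(x)$ in absolute value. Since $0$ is an eigenvalue, $\sigma(\mu_j)$ is one of these factors whenever $\mu_j\neq0$. Choosing $j$ with $|\mu_j|$ maximal gives \eqref{est1}, which is trivial if $\mu=0$.

Next, write $J^{n+1}c_k=w\cdot w^{2n}\cdot(wc_k)$. By \eqref{est1} and \eqref{ck}, the product of the last two factors is bounded by $CN(x)^C\sz{\mu}^{1-2n}$. Since $2n-1\geq n+1$, this proves \eqref{est2}.

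Finally, $\sigma(\mu_j)=e^{-\mu_j/2}(e^{\mu_j}-1)/\mu_j$, and $|e^{\mu_j}-1|\leq\|x-1\|$ because $e^{\mu_j}-1$ is an eigenvalue of $x-1$. This proves \eqref{est3}.
\end{Proof}

\begin{Lemma}\label{count}
For every $x\in\GL(V)$ we have $\sum_X\sz{\mu(X)}^{-(n+1)}\leq C$. Here $X$ runs over the elements of $B$ with $e^X=x$ and $J(X)\neq0$, and $\mu(X)$ lists the eigenvalues of $X$.
\end{Lemma}
\begin{Proof}
Fix a list $\lambda_1,\dots,\lambda_n$ of the eigenvalues of $x$, and order each $\mu(X)$ so that $e^{\mu_i}=\lambda_i$. By Corollary \ref{lin}, the map $X\mapsto\mathrm{Im}\,\mu(X)$ is injective. It takes values in a translate of $(2\pi\Z)^n$. The sum of $\sz{y}^{-(n+1)}$ over such a translate is bounded, independently of the translate.
\end{Proof}

\section{The sum over all logarithms}\label{sum}
In this section $G$ is a connected complex Lie group, and $\rho\colon G\to\GL(V)$ is a locally faithful holomorphic representation. We identify $\g$ with its image in $B$. We do not assume that $\rho(G)$ is closed. After adding a trivial summand, we can and do assume that $n\geq2$ and that $0$ is an eigenvalue of every element of $\g$.

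\subsection{Definition of the coefficients}
For $x\in G$ and $1\leq k\leq n-1$, put:
\begin{equation}\label{beta}
\cL(x)=\{X\in\g: e^X=\rho(x),\ J(X)\neq0\},\qquad \beta_k(x)=\sum_{X\in\cL(x)}J(X)^{n+1}c_k(X).
\end{equation}
The set $\cL(x)$ may be empty. By \eqref{est1}, \eqref{est2} and Lemma \ref{count}, the series converges absolutely, and:
\begin{equation}\label{growth}
|\beta_k(x)|\leq CN(\rho(x))^C .
\end{equation}
By Corollary \ref{lin}, we have, again with absolute convergence:
\begin{equation}\label{ing}
\sum_{k=1}^{n-1}\beta_k(x)\big(\rho(x)^k-1\big)=\sum_{X\in\cL(x)}J(X)^{n+1}X\ \in\ \g.
\end{equation}

\subsection{Holomorphy}
\subsubsection{The generic locus}
Let $r$ be the largest number of distinct eigenvalues of an operator $\rho(x)$, and let $G'\subset G$ be the set where this number is attained. The number of distinct eigenvalues of $\rho(x)$ is the rank of the matrix $\big(\tr\,\rho(x)^{i+j}\big)_{0\leq i,j<n}$. So $G\setminus G'$ is a proper closed analytic subset, and $G'$ is open and dense.

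Let $\Omega\subset G'$ be a sufficiently small connected neighbourhood of a point $x_0\in G'$. Take small disjoint discs around the $r$ eigenvalues of $\rho(x_0)$. For $x\in\Omega$, each disc contains an eigenvalue of $\rho(x)$, and by maximality of $r$ it contains only one. Call these eigenvalues $\lambda_1(x),\dots,\lambda_r(x)$. The spectral projections $\Pi_a(x)$ are holomorphic, by the Riesz formula, and hence so are the functions $\lambda_a=\tr(\rho\,\Pi_a)/\tr\,\Pi_a$. Shrinking $\Omega$, choose bounded holomorphic logarithms $\ell_a$ of the $\lambda_a$. The operator $u(x)=\sum_a\lambda_a(x)^{-1}\rho(x)\Pi_a(x)$ is unipotent, so its nilpotent logarithm $\log u(x)$ is a fixed polynomial in $u(x)$. For $\nu\in\Z^r$, define a holomorphic map $X_\nu\colon\Omega\to B$ by:
$$X_\nu(x)=\sum_{a=1}^r\big(\ell_a(x)+2\pi i\nu_a\big)\Pi_a(x)+\log u(x).$$

\begin{Lemma}\label{branches}
For $x\in\Omega$, the $X_\nu(x)$ are distinct, and they are precisely the elements $X\in B$ with $e^X=\rho(x)$ and $J(X)\neq0$.
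\end{Lemma}
\begin{Proof}
The $X_\nu(x)$ are clearly distinct logarithms of $\rho(x)$. Since the $\lambda_a(x)$ are distinct, no two eigenvalues of $X_\nu(x)$ differ by a non-zero element of $2\pi i\Z$. So $J(X_\nu(x))\neq0$, by \eqref{Jw}.

Conversely, let $e^X=\rho(x)$ and $J(X)\neq0$. Then $X$ preserves the image of each $\Pi_a(x)$. Its eigenvalues there are logarithms of $\lambda_a(x)$, and they must coincide because $J(X)\neq0$. So $X$ acts there as a scalar $\ell_a(x)+2\pi i\nu_a$ plus a nilpotent operator. The exponential of the latter is the restriction of $u(x)$. Hence $X=X_\nu(x)$.
\end{Proof}

\begin{Lemma}\label{openclosed}
If $X_\nu(x)\in\g$ for one $x\in\Omega$, then $X_\nu(x)\in\g$ for all $x\in\Omega$.
\end{Lemma}
\begin{Proof}
The set of such $x$ is closed in $\Omega$, and we show that it is open. Suppose that $X=X_\nu(x_1)\in\g$. By Lemma \ref{etale}, the map
$$\theta(Y)=\exp_G(Y)\exp_G(-X)\,x_1$$
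sends small neighbourhoods of $X$ in $\g$ onto neighbourhoods of $x_1$ in $G$. Since $e^X=\rho(x_1)$, we have $\rho(\theta(Y))=e^Y$. Thus $Y$ and $X_\nu(\theta(Y))$ have the same exponential, and both tend to $X$ when $Y$ does. The exponential of $B$ is injective near $X$, by Lemma \ref{etale}. So $X_\nu(\theta(Y))=Y\in\g$, for all $Y\in \g$ close to $X$.
\end{Proof}

\subsubsection{Extension to the whole group}
By Lemmas \ref{branches} and \ref{openclosed}, there is a subset $S\subset\Z^r$ such that, for every $x\in\Omega$:
$$\beta_k(x)=\sum_{\nu\in S}J(X_\nu(x))^{n+1}\,c_k(X_\nu(x)).$$
Each term is holomorphic, by Lemma \ref{interp}. On a compact subset of $\Omega$, the estimates \eqref{est1} and \eqref{est2} bound the terms by a constant multiple of $\sz{\nu}^{-(n+1)}$. Since $r\leq n$, the series converges uniformly there. So $\beta_k$ is holomorphic on $G'$.

By \eqref{growth}, $\beta_k$ is locally bounded on $G$. By Riemann's extension theorem, its restriction to $G'$ extends to a holomorphic function $b_k\colon G\to\C$. (We never need to compare $b_k$ with $\beta_k$ outside $G'$.)

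\subsection{The value at the identity}
Let $x=\exp_G(X_0)\in G'$, with $X_0\in\g$ so small that its eigenvalues have absolute value less than $\pi$. Then $X_0\in\cL(x)$. Suppose that $X\in\cL(x)$ also has all its eigenvalues of absolute value less than $\pi$. Then the eigenvalues of both $X$ and $X_0$ are the principal logarithms of those of $\rho(x)$, so $X=X_0$ by Corollary \ref{lin}. Hence \eqref{est3} applies to all the other terms of \eqref{beta}. Together with \eqref{est2} and Lemma \ref{count}, it gives:
$$\big|b_k(x)-J(X_0)^{n+1}c_k(X_0)\big|\leq CN(\rho(x))^C\,\|\rho(x)-1\|.$$
Letting $x$ tend to $1$ inside $G'$, we obtain $b_k(1)=c_k(0)$. By definition, $\sum_{k\geq 0}c_k(0)e^{kz}-z$ is divisible by $z^n$, and $n\geq2$. Comparing the coefficients of $z$:
\begin{equation}\label{norm}
\sum_{k=1}^{n-1}k\,b_k(1)=1.
\end{equation}

We can now state the main technical result of this paper.

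\begin{Theorem}[The additive quasi-logarithm]\label{tech}
Under the assumptions made at the beginning of Section \ref{sum}, there are holomorphic functions $b_1,\dots,b_{n-1}$ on $G$ with the following properties.
\begin{enumerate}
\item The map
$$s(x)=\sum_{k=1}^{n-1}b_k(x)\big(\rho(x)^k-1\big)$$
takes values in $\g$, and is a holomorphic quasi-logarithm.
\item We have $|b_k(x)|\leq CN(\rho(x))^C$, for all $x\in G$.
\item Let $g\in\GL(V)$ normalize $\g$, and let $\gamma\colon G\to G$ be a continuous map with $\rho(\gamma x)=g\rho(x)g^{-1}$. Then $b_k\circ\gamma=b_k$, and so $s(\gamma x)=g\,s(x)\,g^{-1}$.
\item Suppose that $V$ has a real structure and that $\g$ is stable under complex conjugation. Let $\kappa\colon G\to G$ be a continuous map with $\rho(\kappa x)=\overline{\rho(x)}$. Then $s(\kappa x)=\overline{s(x)}$.
\end{enumerate}
\end{Theorem}
\begin{Proof}
In item 3, the map $\gamma$ preserves $G'$, and $\cL(\gamma x)=g\cL(x)g^{-1}$. The functions $J$ and $c_k$ depend only on eigenvalues. So $b_k\circ\gamma=b_k$ on $G'$, and hence on $G$. Item 4 is proved in the same way, since $J$ and the $c_k$ commute with complex conjugation. Item 2 and the inclusion $s(G)\subset\g$ follow from \eqref{growth} and \eqref{ing}, by the density of $G'$.

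Item 3, applied to inner automorphisms, shows that $s$ is equivariant. Clearly $s(1)=0$. Finally, each $\rho(x)^k-1$ vanishes at $x=1$, so \eqref{norm} gives $ds_1(Y)=\sum_kk\,b_k(1)\,Y=Y$.
\end{Proof}

\section{Quasi-logarithms and the integration of Leibniz algebras}\label{apps}
\subsection{The analytic case}
\subsubsection{Quasi-logarithms of Lie groups}
\begin{Theorem}\label{anql}
Let $G$ be a connected Lie group over $\K$ with a locally faithful analytic representation. Then $G$ has an analytic quasi-logarithm $s$. If $G$ is simply connected, $s$ can be chosen so that $s\circ\gamma=d\gamma\circ s$ for every automorphism $\gamma$ of $G$.
\end{Theorem}
\begin{Proof}
For $\K=\C$, existence is Theorem \ref{tech}. Let $\K=\R$, and let $\rho$ be a locally faithful real representation, containing a trivial summand. Let $\widetilde G$ be the universal cover of $G$, and let $G_\C$ be the simply connected group of $\g\otimes\C$. Let $\eta\colon\widetilde G\to G_\C$ be the canonical homomorphism, and let $\kappa$ be the antiholomorphic involution of $G_\C$, which fixes the image of $\eta$. The complexification $\rho_\C$ of $\rho$ is a locally faithful representation of $G_\C$. Let $s_\C$ be the map which Theorem \ref{tech} associates to it. By item 4, $s_\C\circ\eta$ takes values in $\g$, so it is a real analytic quasi-logarithm on $\widetilde G$. By item 3, with $g=1$, $s_\C$ is invariant under translation by $\ker\rho_\C$. So $s_\C\circ\eta$ descends to $G$.

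Now let $G$ be simply connected, over either field, so that $\Aut(G)=\Aut(\g)$. Take for $\rho$ the restriction to $\g$ of a faithful representation of $\g\rtimes\Der(\g)$. If $D\in\Der(\g)$ and $\gamma=e^D$, then $\rho(\gamma x)=e^{\rho(D)}\rho(x)e^{-\rho(D)}$. By item 3 (applied to $G_\C$ if $\K=\R$), $s$ commutes with $\gamma$. Hence it commutes with the identity component of $\Aut(\g)$, which contains the inner automorphisms. The group $\Aut(\g)$ is algebraic over $\K$, so it has finitely many connected components. If $\gamma_1,\dots,\gamma_m$ represent them, then
$$\frac1m\sum_{i=1}^m(d\gamma_i)^{-1}\circ s\circ\gamma_i$$
is an analytic quasi-logarithm which commutes with all automorphisms.
\end{Proof}

\subsubsection{Lie's third theorem for Leibniz algebras}
\begin{Theorem}[Analytic integration]\label{main}
Let $p\colon\h\to\g$ be a surjective augmented Leibniz algebra over $\K$, for instance the projection of a Leibniz algebra onto its Lie quotient. Let $G$ be the simply connected group of $\g$. Then $p$ has an analytic integration $\phi\colon M\to G$. Moreover, the automorphism group of $p\colon \h\to\g$ acts on $M$ by rack automorphisms, inducing the given action on $T_eM=\h$.
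\end{Theorem}
\begin{Proof}
Since $G$ is simply connected, the action of $\g$ on $\h$ integrates to an analytic action of $G$, for which $p$ is equivariant. Theorem \ref{anql} gives an analytic quasi-logarithm $s$ commuting with $\Aut(G)$. Put $M=M_s$ and apply Proposition \ref{pull}. An automorphism of $p$ consists of compatible automorphisms $f$ of $\h$ and $d\gamma$ of $\g$, where $\gamma\in\Aut(G)$. It acts on $M_s$ by $(x,a)\mapsto(\gamma x,fa)$.
\end{Proof}

\begin{Remark}[A global analytic rack cocycle]
In the coordinates $M=G\times\q$ given by a linear section $\tau$ of $p$, the rack operation is:
\begin{align*}
(x,q)\triangleright(y,q')&=\big(xyx^{-1},\ x\cdot q'+c(x,y)\big),\\
c(x,y)&=x\cdot\tau s(y)-\tau s(xyx^{-1}).
\end{align*}
So the Leibniz 2-cocycle of the extension $\h\to\g$, which is integrated locally in \cite{Cov}, integrates to a rack cocycle that is analytic on the whole of $G\times G$.
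\end{Remark}

\begin{Remark}[Non-surjective augmentations]
If $p$ is not surjective, let $H$ be the simply connected group of the ideal $p(\h)$. The group $G$ acts analytically on $H$ by automorphisms. Choose $s$ on $H$ commuting with $\Aut(H)$. As in \cite{BW}, the manifold $\{(x,a)\in H\times\h:p(a)=s(x)\}$, mapped to $G$ through the canonical homomorphism $H\to G$, is an augmented Lie rack tangent to $p$. It is analytic.
\end{Remark}

\subsection{The algebraic case}
We include a proof of the following well known fact.

\begin{Lemma}\label{reg}
Let $W\subset\C^m$ be a smooth irreducible closed algebraic subvariety. A holomorphic function $b$ on $W$ of polynomial growth is regular.
\end{Lemma}
\begin{Proof}
Choose a finite surjective morphism $\pi\colon W\to\C^d$. The coordinate functions on $W$ are integral over $\C[z_1,\dots,z_d]$, so $\|x\|$ is bounded by a polynomial in $\|\pi(x)\|$. Outside a hypersurface of $\C^d$, the map $\pi$ is an unramified covering. There, for a regular function $f$ on $W$, the function $T(bf)(z)=\sum_{\pi(x)=z}b(x)f(x)$ is holomorphic and of polynomial growth. By the theorems of Riemann and Liouville, it is a polynomial.

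Let $f_j$ be regular functions forming a basis of $\C(W)$ over $\C(z_1,\dots,z_d)$, and let $f_j^*$ be the dual basis for the trace form. On a dense open set we have $b=\sum_j\big(T(bf_j)\circ\pi\big)\,f_j^*$. So $b$ is rational. Being holomorphic, it has no polar divisor. Since $W$ is normal, $b$ is regular.
\end{Proof}

\begin{Theorem}\label{algql}
Let $G$ be a linear algebraic group over a field $F$ of characteristic zero. There is a morphism of $F$-varieties $s\colon G\to\g$ satisfying \eqref{ql}. Consequently, every equivariant surjection $p\colon\h\to\g$, where $\h$ is a rational $G$-module, has an algebraic integration over $G$.
\end{Theorem}
\begin{Proof}
First let $F=\C$. Choose a closed embedding $G\subset\GL(V)$, with a trivial summand in $V$, and apply Theorem \ref{tech} to the identity component $G^0$. The map $x\mapsto(x,x^{-1})$ is a closed embedding of $G^0$ in $B\times B$. By item 2 of Theorem \ref{tech} and Lemma \ref{reg}, the $b_k$ are regular, and therefore so is $s$. By item 3, $s$ is equivariant under all of $G$. Extend it by zero to the other components.

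In general, $G$ is obtained by base change from a group $G_0$ over a finitely generated subfield $F_0\subset F$, and $F_0$ embeds in $\C$. The equivariant morphisms $G_0\to\g_0$ form the vector space $(F_0[G_0]\otimes\g_0)^{G_0}$, whose formation commutes with field extension. On this space, $s(1)=0$ and $ds_1=\id$ are finitely many inhomogeneous linear equations. They have a solution over $\C$, hence over $F_0$, and hence over $F$. The last assertion follows from Proposition \ref{pull}.
\end{Proof}

Note that $s$ is \'etale on a conjugation invariant open neighbourhood of the identity. So the conjugation action is \'etale locally linear at the identity, without any reductivity assumption.

\subsection{The complex groups which have a quasi-logarithm}
Let $G$ be a connected complex Lie group. Let $R$ be its radical, with Lie algebra $\fr$. Let $T$ be a maximal compact subgroup of $R$. It is a torus, and we denote its real Lie algebra by $\ft$.

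\begin{Lemma}\label{obst}
If $G$ has a holomorphic quasi-logarithm $s$, then:
$$\ft\cap i\ft=0,\qquad (\ft+i\ft)\cap[\g,\g]=0.$$
\end{Lemma}
\begin{Proof}
If $Z\in\ft\cap i\ft$, then the entire map $z\mapsto s(\exp zZ)$ takes values in the compact set $s(T)$. So it is constant, and its derivative $Z$ at the origin is zero.

Now let $Z=Z_1+iZ_2\in[\g,\g]$, with $Z_1,Z_2\in\ft$. Then $Z\in\fr\cap[\g,\g]=[\g,\fr]$, so $\ad Z$ is nilpotent. The operators $\ad Z_1$ and $\ad Z_2$ commute, and are diagonalizable with imaginary eigenvalues. Hence both vanish. Therefore $Z_1$ and $Z_2$ lie in the Lie algebra $\ft_0$ of the identity component $T_0$ of the intersection of $T$ with the centre of $G$.

For a character $\chi$ of the torus $T_0$, put:
$$f_\chi(X)=\int_{T_0}\chi(t)^{-1}s(t\exp X)\,dt=v_\chi+A_\chi X+\tfrac12H_\chi(X,X)+\cdots,$$
where $dt$ is the normalized Haar measure and $H_\chi$ is symmetric bilinear. Each $f_\chi\colon\g\to\g$ is holomorphic and equivariant. So $H_\chi$ is equivariant, and $A_\chi$ lies in the algebra $\mathcal E$ of endomorphisms of the $\g$-module $\g$. The $A_\chi$ are the Fourier coefficients of a smooth function on $T_0$, whose value at $1$ is $ds_1$. Hence $\sum_\chi A_\chi=\id$, with absolute convergence.

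Extend $d\chi$ complex linearly to $\ft_0\oplus i\ft_0$. The identity $f_\chi(X+Y)=e^{d\chi(Y)}f_\chi(X)$ holds for $Y\in\ft_0$, and thus, by holomorphy, for $Y\in\ft_0\oplus i\ft_0$. Differentiating in the direction of $Z$:
\begin{equation}\label{modes}
A_\chi Z=d\chi(Z)\,v_\chi,\qquad H_\chi(Z,-)=d\chi(Z)\,A_\chi.
\end{equation}
Equivariance gives $H_\chi([X,Y],-)=[\ad X,H_\chi(Y,-)]$. Since $Z\in[\g,\g]$, it follows that $\tr\big(E\circ H_\chi(Z,-)\big)=0$ for all $E\in\mathcal E$. Consider the subspace:
$$\mathcal N=\{A\in\mathcal E:\tr(EA)=0\textrm{ for all }E\in\mathcal E\}.$$
Its elements are nilpotent, because all their positive powers have trace zero. By \eqref{modes}, $A_\chi\in\mathcal N$ if $d\chi(Z)\neq0$, and $A_\chi Z=0$ if $d\chi(Z)=0$. So $Z=\sum_\chi A_\chi Z=AZ$, for some $A\in\mathcal N$. Hence $Z=0$.
\end{Proof}

We shall use two classical results. A fully reducible group of automorphisms of a Lie algebra in characteristic zero preserves some Levi subalgebra \cite{Mo}. And a complex Lie group which is the semidirect product of a simply connected solvable normal subgroup and a connected reductive algebraic group has a faithful holomorphic representation \cite[Chapter XVIII]{Hoc}.

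\begin{Theorem}\label{conv}
A connected complex Lie group has a holomorphic quasi-logarithm if, and only if, it has a locally faithful holomorphic representation.
\end{Theorem}
\begin{Proof}
One implication is Theorem \ref{anql}. For the other, suppose that $G$ has a holomorphic quasi-logarithm, and put $\ft_\C=\ft\oplus i\ft$. Choose a Levi subalgebra $\fs$ preserved by $\Ad(T)$. Then $[\ft_\C,\fs]\subset\fs\cap\fr=0$. By Lemma \ref{obst}, $\ft_\C$ has a complement $\fe$ in $\fr$ which contains $[\g,\fr]$, and which is therefore an ideal of $\g$. So the universal cover of $G$ is:
$$\widetilde G=E\rtimes(\ft_\C\times S),$$
where $E$ and $S$ are the simply connected groups of $\fe$ and $\fs$.

Let $\Lambda\subset\ft$ be the kernel of $\exp\colon\ft\to T$. Viewed in $\widetilde G$, it is the image of $\pi_1(T)=\pi_1(R)$ in $\pi_1(G)$. It has finite index in $\pi_1(G)$, because the complex semisimple group $G/R$ has finite fundamental group. Thus $G$ is the quotient of
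$$\widetilde G/\Lambda=E\rtimes\big((\ft_\C/\Lambda)\times S\big),\qquad \ft_\C/\Lambda\cong(\C^*)^{\dim T},$$
by a finite central subgroup $\Gamma$. The group $\widetilde G/\Lambda$ has a faithful holomorphic representation. Decompose it as $\bigoplus_\chi V_\chi$, according to the characters of $\Gamma$. Then $\bigoplus_\chi V_\chi^{\otimes|\Gamma|}$ is trivial on $\Gamma$ and has injective differential. It is the required representation of $G$.
\end{Proof}

\end{document}
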